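\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dyn}[theorem]{Dynamics}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Survival of critical contact processes]{Survival of the critical contact process on locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study contact processes with invariant, summable infection rates on countable groups, a setting in which it has been open whether the critical process always dies out. We show that it does not. Every countably infinite locally finite group carries symmetric, strictly positive rates for which the critical value is positive and the critical process survives. On the hierarchical group, this happens for all sufficiently fast decaying rates that admit a phase transition, whereas for power-law rates the critical process dies out. The proofs use a block renormalization with weights that depend on the whole population, together with a Kesten--Stigum type criterion for these weights.
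\end{abstract}
\maketitle

\section*{Introduction}

A spinal construction replaces a population process by a biased one that cannot die out, and records the cost of the bias. For independent individuals, it underlies the proof of the Kesten--Stigum theorem by Lyons, Pemantle and Peres \cite{LPP}. Bansaye \cite{Ban} carried the method over to populations with interactions, and Medous \cite{Med} developed it for continuous trait spaces. In these works the weight of an individual may depend on all the other individuals, and the cost of the bias is the exponential of a path integral. Two kinds of weights stand out in \cite{Med}: eigenfunctions, for which the integrand is constant, and products over the population, chosen because they are easy to compute with. We will use weights of both kinds, as test functions for the generator.

The contact process is a branching process with interactions: individuals die at rate $\delta$, and births onto occupied sites are suppressed. It survives for $\delta$ below a critical value $\delta_c$ and dies out above it. Its behavior at $\delta_c$ decides whether the phase transition is continuous. Bezuidenhout and Grimmett \cite{BG} proved that the critical process on $\mathbb{Z}^d$ dies out, and Bezuidenhout and Gray \cite{BGr} extended this to a large class of finite-range systems. The same conclusion holds on regular trees \cite{Pem,MSZ}.

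Swart \cite{Swa} studied the process on an arbitrary countable group, with invariant and summable rates. Under an irreducibility condition, he proved extinction at criticality on every nonamenable group. Sturm and Swart \cite{SS} then described the subcritical phase on all countable groups. Whether the critical process dies out on general groups has remained open; see Campailla and Swart \cite[Section 2.2]{CS} for a recent statement of this question.

The work closest to ours is that of Athreya and Swart \cite{AS} on the hierarchical group. They give sufficient conditions for $\delta_c=0$ and for $\delta_c>0$. The latter come from a renormalization in which a block of sites is replaced by a single site with a smaller recovery rate. They do not determine the behavior at $\delta_c$.

In this article we answer the question in the negative. On every countably infinite locally finite group, we construct symmetric, strictly positive rates for which $\delta_c>0$ and the critical process survives (Theorem \ref{thm:main}). We know of no earlier contact process on a group with a discontinuous transition.

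We then turn to the hierarchical group. For rates that decay fast enough, we find exactly when $\delta_c>0$, and we show that the transition is then always discontinuous (Theorem \ref{thm:fast}). For power-law rates we prove that the critical process dies out (Theorem \ref{thm:slow}).

We follow \cite{AS} in treating blocks as sites. The new recovery rate, however, is the exact principal eigenvalue of the block, and we estimate it from both sides. Comparing the eigenfunction of one level with that of the next level gives a survival criterion in terms of these eigenvalues. We then show that the criterion can only fail by failing at a finite level, in a way that is stable under small changes of $\delta$. Deducing a discontinuity from the openness of the extinction phase is an idea from long-range and fractal percolation \cite{AN,CCD}. Our weights are hitting probabilities of random sets, as in \cite{HL,Swa}.

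Our groups are not finitely generated, and our rates have infinite range. The question for finitely generated groups with irreducible rates is not addressed here.

\medskip
\noindent\textbf{Notation.} We write $|A|$ for the cardinality of a set $A$, and $u_+:=\max(u,0)$. A group is \emph{locally finite} if each finite subset generates a finite subgroup. The identity element is $o$. If $F$ is a function on the subsets of a finite set $E$, we set
\[
\nabla F(A):=\sum_{z\in E}\big[F(A\cup\{z\})-F(A)\big].
\]

\section{Definition of the population}\label{sec:model}

Let $\Lambda$ be a countably infinite locally finite group. It is the union of a strictly increasing chain of finite subgroups $\{o\}=\Lambda_0\subset\Lambda_1\subset\cdots$. We call the cosets $y\Lambda_k$ the \emph{$k$-blocks}, and set
\[
n_k:=|\Lambda_k|,\qquad N_k:=n_k/n_{k-1}\geq2 .
\]
The infection rates are built from a sequence $(\alpha_k,k\geq1)$. The following assumption is in force throughout.

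\begin{assumption}\label{ass:sum}
Each $\alpha_k$ is positive, and the numbers $s_k:=n_k\alpha_k$ satisfy $\bar a:=\sum_{k\geq1}s_k<\infty$.
\end{assumption}

An infected site $y$ recovers at rate $\delta>0$, and infects a site $z\neq y$ at rate
\begin{equation}\label{eq:rates}
a(y,z):=\sum_{k\geq1}\alpha_k\one_{\{y^{-1}z\in\Lambda_k\}} .
\end{equation}
These rates are symmetric, invariant under left multiplication, summable and strictly positive. They therefore fit the framework of \cite{Swa}, including its irreducibility conditions.

We use the graphical construction \cite{Lig}. Each site carries a Poisson process of recovery marks of rate $\delta$. For each $k\geq 1$, each ordered pair of distinct sites in a common $k$-block carries a Poisson process of \emph{$k$-arrows} of rate $\alpha_k$. All these processes are independent. Let $\eta^A_t$ be the set of sites reached at time $t$ from $A\times\{0\}$ by paths that follow arrows and avoid recovery marks. It is almost surely finite when $A$ is finite. We set
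\[
\theta(\delta):=\PP\big(\eta_t^{\{o\}}\neq\emptyset\text{ for all }t\geq0\big),\qquad \delta_c:=\sup\{\delta>0:\theta(\delta)>0\},
\]
with $\sup\emptyset=0$. The function $\theta$ is non-increasing, and comparison with a branching process gives $\delta_c\leq\bar a$.

The \emph{process of level $k$}, written $\eta^{k,A}$, uses only the $j$-arrows with $j\leq k$. It is contained in $\eta^A$, and it evolves independently in distinct $k$-blocks. It is self-dual:
\[
\PP(\eta^{k,A}_t\cap B\neq\emptyset)=\PP(\eta^{k,B}_t\cap A\neq\emptyset).
\]
Let $\LL_k$ be its generator. For a function $F$ on the subsets of $\Lambda_{k+1}$,
\begin{equation}\label{eq:split}
\LL_{k+1}F(A)=\LL_kF(A)+\alpha_{k+1}|A|\,\nabla F(A).
\end{equation}
We write $q_k(t):=\PP(\eta^{k,\Lambda_k}_t=\emptyset)$ for the probability that a full block has died out by time $t$.

\begin{proposition}\label{prop:pf}
For each $k\geq0$, the process of level $k$ on $\Lambda_k$ has a unique quasi-stationary law $\nu_k$ on the non-empty subsets of $\Lambda_k$. Its decay rate $\gamma_k=\gamma_k(\delta)$ is positive, is continuous in $\delta$, and satisfies
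\begin{equation}\label{eq:gammabounds}
q_k(t)/t\leq\gamma_k\leq\delta\qquad\text{for all }t>0.
\end{equation}
The function $h_k(A):=\nu_k(\{B:B\cap A\neq\emptyset\})$ satisfies $\LL_kh_k=-\gamma_kh_k$. Moreover $h_k(\Lambda_k)=1$, and $1/n_k\leq h_k(A)\leq1$ for every non-empty $A\subset\Lambda_k$.
\end{proposition}

\section{Results}\label{sec:results}

We first describe the spinal construction. Let $B$ be a random subset of $\Lambda_k$, possibly empty, which contains each site with positive probability. An individual $y$ in a population $A\subset\Lambda_k$ receives the weight
\[
\psi(y,A):=\EE\left[\frac{\one_{\{y\in B\}}}{|A\cap B|}\right],
\]
with $0/0=0$. This weight depends on the whole population. The total weight of $A$ is
\[
H(A):=\sum_{y\in A}\psi(y,A)=\PP(B\cap A\neq\emptyset).
\]
We call such a function $H$ a \emph{weight of level $k$}. The eigenfunction $h_k$ is an example. For every $m>0$,
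\begin{equation}\label{eq:gradient}
\nabla H(A)=\EE\big[|B|\,\one_{\{B\cap A=\emptyset\}}\big]\geq m\big(1-H(A)-\PP(|B|<m)\big).
\end{equation}
In particular $\nabla h_k\geq1-h_k$.

\begin{dyn}[Spinal population]
Let $Q_k$ be the jump rates of the process of level $k$, and let $H$ be a weight of level $k$. The $H$-spinal population $\widehat\eta$ is the Markov chain on the non-empty subsets of $\Lambda_k$ that jumps from $A$ to $A'$ at rate $Q_k(A,A')H(A')/H(A)$. Its generator is
\begin{equation}\label{eq:spinalgen}
\widehat\LL_HF=\frac{\LL_k(HF)}{H}-V_HF,\qquad\text{where }V_H:=\frac{\LL_kH}{H}.
\end{equation}
\end{dyn}

A spinal individual can be drawn from $\widehat\eta_t$ with probabilities $\psi(\cdot,\widehat\eta_t)/H(\widehat\eta_t)$. Its identity plays no role below, so we state the Girsanov formula of \cite{Ban,Med} in a version that involves only the population.

\begin{proposition}\label{prop:girsanov}
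For every non-empty $A\subset\Lambda_k$, every $t\geq0$ and every non-negative measurable functional $F$,
\[
\EE\Big[\sum_{y\in\eta^{k,A}_t}\psi(y,\eta^{k,A}_t)\,F(\eta^{k,A}_s,s\leq t)\Big]
=H(A)\,\EE_A\Big[\exp\Big(\int_0^tV_H(\widehat\eta_s)\,\mathrm ds\Big)F(\widehat\eta_s,s\leq t)\Big].
\]
Consequently, with the minimum taken over non-empty sets,
\begin{equation}\label{eq:potential}
\PP(\eta^{k,A}_t\neq\emptyset)\geq H(A)e^{t\min V_H}\qquad\text{and}\qquad\gamma_k\leq-\min V_H .
\end{equation}
\end{proposition}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be any countably infinite locally finite group. There exist a chain $(\Lambda_k)$ and a sequence $(\alpha_k)$ satisfying Assumption \ref{ass:sum} such that the contact process with rates \eqref{eq:rates} has
\[
0<\delta_c<\infty\qquad\text{and}\qquad\theta(\delta_c)>0 .
\]
\end{theorem}

By self-duality, $\theta(\delta)$ is also the density of the upper invariant law. This density therefore jumps from a positive value to zero at $\delta_c$. The rates in Theorem \ref{thm:main} are explicit, see \eqref{eq:choice}. Simpler examples are given in Section \ref{sec:hier}.

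\section{A Kesten--Stigum type criterion}\label{sec:ks}

At each level, $e^{\gamma_kt}h_k(\eta^{k,\{o\}}_t)$ is the additive martingale associated with the eigenfunction. Its initial value is $h_k(\{o\})$. If $\gamma_k\to0$ and these initial values do not degenerate, then the process survives. The next result bounds what is lost from one level to the next.

\begin{theorem}\label{thm:ks}
Suppose that $\gamma_k\to0$. Let $m_k>0$ and $\pi_k\in[0,1]$ be such that $\nu_{k+1}(|B|<m_k)\leq\pi_k$ for all $k\geq0$. Then
\[
\theta(\delta)\geq\prod_{k\geq0}\frac{1-\pi_k}{1+\gamma_k/(m_k\alpha_{k+1})}.
\]
In particular, taking $m_k=1$ and $\pi_k=0$,
\begin{equation}\label{eq:ks}
\sum_{k\geq0}\frac{\gamma_k}{\alpha_{k+1}}<\infty\quad\Longrightarrow\quad\theta(\delta)>0 .
\end{equation}
\end{theorem}

For a converse, we need successive levels to act on separated time scales.

\begin{assumption}\label{ass:sep}
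For all large $k$, we have $s_{k+1}\leq n_k^{-6}s_k$.
\end{assumption}

Set $\beta_{k+1}:=n_ks_{k+1}$. This bounds the rate at which $(k+1)$-arrows start from a given $k$-block.

\begin{theorem}\label{thm:converse}
Suppose that Assumption \ref{ass:sep} holds, and let $\delta_0>0$. There exists $k_0$ such that the following statements hold for every $\delta\geq\delta_0$.
\begin{enumerate}
\item For all $k\geq k_0$,
\begin{equation}\label{eq:decay}
\gamma_{k+1}\geq\beta_{k+1}\left(\frac1{6e}\min\Big(1,\frac{\gamma_k}{\beta_{k+1}}\Big)\right)^{N_{k+1}}.
\end{equation}
\item If $\gamma_k\geq\beta_{k+1}$ for infinitely many $k$, then $\theta(\delta)=0$.
\end{enumerate}
\end{theorem}

The two theorems combine as follows. Inequality \eqref{eq:decay} says that a block dies out when its sub-blocks die out at about the same time. If the rates decay fast and $\gamma_k$ is only moderately small compared with $\beta_{k+1}$, then $\gamma_{k+1}$ is already larger than $\beta_{k+2}$. This persists at all higher levels, and the process dies out. Survival therefore forces $\gamma_k$ to be much smaller than $\beta_{k+1}$ at \emph{every} level beyond a fixed one. These bounds pass to the limit $\delta\uparrow\delta_c$, where they are strong enough for Theorem \ref{thm:ks}.

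\section{The hierarchical group}\label{sec:hier}

Fix $N\geq2$. The hierarchical group is $\Lambda=\bigoplus_{i\geq1}\mathbb Z/N\mathbb Z$, and $\Lambda_k$ is the subgroup supported on the first $k$ coordinates. Thus $n_k=N^k$, and two sites at hierarchical distance $d$ infect each other at rate $\sum_{k\geq d}\alpha_k$. In this section, $(\alpha_k)$ is non-increasing. We set
\[
\ell_k:=\log(1/\alpha_k),\qquad\ell^*_k:=(N-1)\sum_{i\geq1}N^{-i}\ell_{k+i}.
\]

\begin{theorem}\label{thm:fast}
Suppose that $(\ell_{k+1}-\ell_k)/k\to\infty$.
\begin{enumerate}
\item If $\sum_kN^{-k}\ell_k=\infty$, then $\delta_c=0$.
\item If $\sum_kN^{-k}\ell_k<\infty$, then $\delta_c>0$ and $\theta(\delta_c)>0$. Moreover, for all large $k$,
\begin{equation}\label{eq:critical}
(32N)^{-3}\leq\gamma_k(\delta_c)\,e^{\ell_k^*}\leq(6e)^NN^{2k+3}.
\end{equation}
\end{enumerate}
\end{theorem}

A series of this form appears in the sufficient condition of \cite{AS} for $\delta_c>0$. The second case covers $\alpha_k=\exp(-k^p)$ for $p>2$, and $\alpha_k=\exp(-\vartheta^k)$ for $1<\vartheta<N$. For instance, the critical process survives when $N=2$ and $\alpha_k=e^{-k^3}$.

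Slower decay leads to the opposite behavior.

\begin{theorem}\label{thm:slow}
Suppose that
\[
0<\liminf_{k\to\infty}\frac{\alpha_{k+1}}{\alpha_k}\leq\limsup_{k\to\infty}\frac{\alpha_{k+1}}{\alpha_k}<\frac1N .
\]
Then $\delta_c>0$ and $\theta(\delta_c)=0$.
\end{theorem}

This covers every summable power law $\alpha_k=N^{-(1+\sigma)k}$ with $\sigma>0$. For analogous statements in long-range percolation, see \cite{Ber,KMT}.

\begin{remark}
The proofs show that, under the hypothesis of either theorem, \eqref{eq:ks} is an equivalence. We do not treat the intermediate rates, such as $\alpha_k=\exp(-k^p)$ with $1<p\leq2$.
\end{remark}

\section{Proofs}

\subsection{Proofs of Propositions \ref{prop:pf} and \ref{prop:girsanov}}

\begin{proof}[Proof of Proposition \ref{prop:pf}]
The process of level $k$ is irreducible on the non-empty subsets of $\Lambda_k$, and it can be absorbed in $\emptyset$. By the Perron--Frobenius theorem, there are a unique $\gamma_k>0$ and a unique probability $\nu_k$ such that
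\[
\sum_B\nu_k(B)\,\PP(\eta^{k,B}_t=A)=e^{-\gamma_kt}\nu_k(A)\qquad(A\neq\emptyset,\ t\geq0).
\]
As the leading eigenvalue of a finite matrix, $-\gamma_k$ is continuous in $\delta$. Started from $\nu_k$, the process is alive at time $t$ with probability $e^{-\gamma_kt}$. This is at least $e^{-\delta t}$, and by monotonicity it is at most $1-q_k(t)\leq e^{-q_k(t)}$. This proves \eqref{eq:gammabounds}.

Self-duality gives
\[
\EE\big[h_k(\eta^{k,A}_t)\big]=\sum_B\nu_k(B)\,\PP(\eta^{k,B}_t\cap A\neq\emptyset)=e^{-\gamma_kt}h_k(A).
\]
By uniqueness, $\nu_k$ is invariant under left multiplication by $\Lambda_k$. Hence $h_k(\{y\})=\sum_B\nu_k(B)|B|/n_k\geq1/n_k$ for each $y\in\Lambda_k$. The remaining claims follow from the definition of $h_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:girsanov}]
The total jump rate of $\widehat\eta$ from $A$ equals that of $\eta^k$ plus $V_H(A)$. Along a trajectory that avoids $\emptyset$, the ratios $H(A')/H(A)$ in the jump rates telescope. So the density of the law of $\widehat\eta$ on $[0,t]$ with respect to that of $\eta^{k,A}$ is
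\[
\frac{H(\eta^{k,A}_t)}{H(A)}\exp\Big(-\int_0^tV_H(\eta^{k,A}_s)\,\mathrm ds\Big)
\]
on $\{\eta^{k,A}_t\neq\emptyset\}$, and zero elsewhere. This is the announced formula. Taking $F=1$ and using $H\leq1$ gives the first bound in \eqref{eq:potential}. Since $h_k\geq1/n_k$ on non-empty sets,
\begin{equation}\label{eq:tail}
\PP(\eta^{k,A}_t\neq\emptyset)\leq n_ke^{-\gamma_kt}.
\end{equation}
Letting $t\to\infty$ gives the second bound.
\end{proof}

\subsection{Proofs of Section \ref{sec:ks}}

\begin{proof}[Proof of Theorem \ref{thm:ks}]
Fix $k$, and write $u:=h_{k+1}$ and $\lambda:=m_k\alpha_{k+1}$. Let $A$ be a non-empty subset of $\Lambda_k$. Since $\nabla u\geq0$ and $|A|\geq1$, equations \eqref{eq:split} and \eqref{eq:gradient} give
\[
\LL_ku(A)=-\gamma_{k+1}u(A)-\alpha_{k+1}|A|\,\nabla u(A)\leq-\lambda\big(1-\pi_k-u(A)\big).
\]
The left-hand side involves only the values of $u$ on subsets of $\Lambda_k$. We apply the generator \eqref{eq:spinalgen} of the $h_k$-spinal population to the ratio $R:=u/h_k$. As $V_{h_k}=-\gamma_k$ and $h_k\leq1$,
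\[
\widehat\LL_{h_k}R=\frac{\LL_ku}{h_k}+\gamma_kR\leq-\lambda(1-\pi_k)+(\lambda+\gamma_k)R .
\]
The spinal population never leaves the non-empty subsets of $\Lambda_k$. So the left-hand side is non-negative at a set where $R$ is minimal, and $R\geq\lambda(1-\pi_k)/(\lambda+\gamma_k)$ everywhere.

Since $h_0(\{o\})=1$, it follows that each $h_k(\{o\})$ is at least the infinite product in the statement. Finally, \eqref{eq:potential} gives
\[
\PP(\eta^{\{o\}}_t\neq\emptyset)\geq h_k(\{o\})e^{-\gamma_kt}.
\]
Let $k\to\infty$, and then $t\to\infty$. For \eqref{eq:ks}, note that convergence of the series implies $\gamma_k\to0$.
\end{proof}

To prove Theorem \ref{thm:converse}, we need a reverse of the first inequality in \eqref{eq:gammabounds}. It says that a full block already dies at a rate of order $\gamma_k$ on time scales that may be much shorter than its lifetime. The proof is in Appendix \ref{app:collapse}.

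\begin{lemma}\label{lem:collapse}
For each $\delta_0>0$ there exists $k_0$ such that, for all $\delta\geq\delta_0$, $k\geq k_0$ and $t\geq n_k^4/\alpha_k$,
\[
q_k(t)\geq\tfrac16\min(1,\gamma_kt).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $t:=1/\beta_{k+1}$. By Assumption \ref{ass:sep}, we may enlarge $k_0$ so that, for $k\geq k_0$,
\[
t\geq\frac{n_k^5}{s_k}=\frac{n_k^4}{\alpha_k}\qquad\text{and}\qquad\sum_{j>k}s_j\leq2s_{k+1}.
\]

(1) The $(k+1)$-arrows inside $\Lambda_{k+1}$ occur at total rate at most $N_{k+1}\beta_{k+1}$. So there is none during $[0,t]$ with probability at least $e^{-N_{k+1}}$. Independently of this event, each of the $N_{k+1}$ processes of level $k$ in $\Lambda_{k+1}$ dies out by time $t$ with probability $q_k(t)$. Therefore
\[
q_{k+1}(t)\geq\big(q_k(t)/e\big)^{N_{k+1}} .
\]
Now \eqref{eq:decay} follows from \eqref{eq:gammabounds} and Lemma \ref{lem:collapse}.

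(2) Suppose that $k\geq k_0$ and $\gamma_k\geq\beta_{k+1}$. Then $q_k(t)\geq1/6$. The $j$-arrows with $j>k$ that start in $\Lambda_k$ occur at total rate at most $2\beta_{k+1}$, independently of the process of level $k$. Hence $\eta^{\Lambda_k}$ dies out with probability at least $e^{-2}/6$.

If this holds for infinitely many $k$, then by monotonicity the process started from any finite set dies out with probability at least $e^{-2}/6$. By the Markov property and L\'evy's zero-one law, it dies out almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Upper bounds on $\gamma_{k+1}$ come from product weights. Let $H$ be a weight of level $k$, and let $\varepsilon\in(0,1)$. For $A\subset\Lambda_{k+1}$, let $A_1,\dots,A_{N_{k+1}}$ be the intersections of $A$ with the $k$-blocks, each translated to $\Lambda_k$ by a fixed group element. Set
\[
p_i:=1-(1-\varepsilon)H(A_i)\in[\varepsilon,1],\qquad P:=\prod_ip_i,\qquad H^+(A):=1-P .
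\]
Then $H^+$ is a weight of level $k+1$. Its random set is obtained by placing an independent copy of $B$ in each $k$-block, and erasing each copy with probability $\varepsilon$. The following computation is carried out in Appendix \ref{app:product}.

\begin{lemma}\label{lem:product}
Let $m>0$ and $x,\lambda\geq0$. Suppose that $\nabla H\geq m(1-H-x)$, and that $\LL_kH(A)\geq-\lambda|A|$ for all $A\subset\Lambda_k$. Then, for all $A\subset\Lambda_{k+1}$,
\[
\nabla H^+(A)\geq mP\,\Sigma,\qquad\LL_{k+1}H^+(A)\geq|A|\,P\Big(m\alpha_{k+1}\Sigma-\frac\lambda\varepsilon\Big),
\]
where $\Sigma:=\sum_i\big(1-(\varepsilon+x)/p_i\big)$.
\end{lemma}

The relevant parameter for the theorem is
\[
r_k:=\frac{\gamma_k}{N_{k+1}\alpha_{k+1}}=\frac{n_k\gamma_k}{s_{k+1}}.
\]

\begin{lemma}\label{lem:large}
Write $N=N_{k+1}$. If $r_k\leq1/64$, then
\[
\gamma_{k+1}\leq Ns_{k+1}(16r_k)^{N/2}\qquad\text{and}\qquad\nu_{k+1}(|B|<N/8)\leq n_{k+1}2^{-N/2}.
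\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:product} to $H=h_k$, with $m=1$, $x=0$, $\lambda=\gamma_k$ and $\varepsilon=8r_k\leq1/8$. This gives
\[
\LL_{k+1}H^+(A)\geq\alpha_{k+1}|A|\,P\,(\Sigma-N/8),
\]
and all the terms of $\Sigma$ are non-negative. There are two cases.

If $p_i\geq2\varepsilon$ for at least $N/2$ indices, then $\Sigma\geq N/4$, so that
\begin{equation}\label{eq:good}
\LL_{k+1}H^+(A)\geq\tfrac N8\alpha_{k+1}|A|\,P\geq0 .
\end{equation}
Otherwise $P\leq(2\varepsilon)^{N/2}\leq1/4$, so that
\begin{equation}\label{eq:bad}
H^+(A)\geq\tfrac34\qquad\text{and}\qquad\LL_{k+1}H^+(A)\geq-\tfrac N8s_{k+1}(2\varepsilon)^{N/2}.
\end{equation}
The bound on $\gamma_{k+1}$ now follows from \eqref{eq:potential}.

If $1\leq|A|<N/8$, then fewer than $N/8$ of the $p_i$ differ from $1$. We are then in the first case, and $P\geq\varepsilon^{N/8}$. By quasi-stationarity,
\[
\sum_A\nu_{k+1}(A)\,\LL_{k+1}H^+(A)=-\gamma_{k+1}\sum_A\nu_{k+1}(A)H^+(A)\leq0 .
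\]
Combining this with \eqref{eq:good} and \eqref{eq:bad}, we get
\[
\nu_{k+1}(|B|<N/8)\leq n_{k+1}(2\varepsilon)^{N/2}\varepsilon^{-N/8}=n_{k+1}(16\varepsilon^3)^{N/8}\leq n_{k+1}2^{-N/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Choice of the rates.} After passing to a subchain, we may assume that $n_{k+1}\geq n_k^2$ for all $k$. Then $N_{k+1}\geq n_k\geq N_k$ and $N_{k+1}^2\geq n_{k+1}$. Define
\begin{equation}\label{eq:choice}
K_k:=(\log n_k)^2,\qquad w_k:=N_{k+1}K_k,\qquad s_1:=1,\qquad s_{k+2}:=e^{-w_k}\quad(k\geq0),
\end{equation}
and $\alpha_k:=s_k/n_k$. Since $K_k\geq4K_{k-1}$ and $w_k\geq K_k\sqrt{n_{k+1}}$, we have
\begin{equation}\label{eq:w}
w_k\geq4w_{k-1}\qquad\text{and}\qquad w_k/K_{k+1}\to\infty .
\end{equation}
Hence $s_{k+2}/s_{k+1}\leq e^{-3w_k/4}\leq n_{k+1}^{-6}$ for large $k$. Assumptions \ref{ass:sum} and \ref{ass:sep} are thus satisfied.

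\emph{A sufficient condition for survival.} We claim that
\begin{equation}\label{eq:suff}
\sum_kr_k<\infty\quad\Longrightarrow\quad\theta(\delta)>0 .
\end{equation}
Indeed, $\gamma_k\leq r_k\to0$. By Lemma \ref{lem:large}, for large $k$ we may use
\[
m_k=N_{k+1}/8\qquad\text{and}\qquad\pi_k=N_{k+1}^22^{-N_{k+1}/2}<1
\]
in Theorem \ref{thm:ks}. For the finitely many other $k$ we use $m_k=1$ and $\pi_k=0$. For large $k$, the $k$-th factor of the product is $(1-\pi_k)/(1+8r_k)$. Both $(\pi_k)$ and $(r_k)$ are summable, so the product is positive.

\emph{The critical value is positive.} Suppose that $r_k\leq e^{-8K_k}$. If $k$ is larger than a constant independent of $\delta$, then $r_k\leq 1/64$ and $16r_k\leq e^{-6K_k}$. Lemma \ref{lem:large} and \eqref{eq:w} then give
\[
r_{k+1}=n_{k+1}\gamma_{k+1}e^{w_k}\leq n_{k+1}^2e^{-3w_k}e^{w_k}\leq e^{-8K_{k+1}} .
\]
Fix such a $k$. Since $\gamma_k\leq\delta$, the inequality $r_k\leq e^{-8K_k}$ holds when $\delta$ is small. It then holds at all higher levels, and \eqref{eq:suff} shows that $\delta_c>0$.

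\emph{Survival at the critical value.} Apply Theorem \ref{thm:converse} with $\delta_0=\delta_c/2$. Note that $\gamma_k/\beta_{k+1}=r_k/n_k^2$. Suppose that $\delta\geq\delta_0$, $k\geq k_0$ and $r_k>1/n_k$. Then \eqref{eq:decay} gives $\gamma_{k+1}\geq s_{k+1}(6en_k^3)^{-N_{k+1}}$, and therefore
\[
r_{k+1}\geq\exp\big(w_k-w_{k-1}-N_{k+1}\log(6en_k^3)\big).
\]
By \eqref{eq:w}, there is $k_1\geq k_0$, independent of $\delta$, such that the right-hand side is at least $e^{w_k/2}\geq n_{k+1}^2$ for all $k\geq k_1$.

So if $r_k>1/n_k$ for a single $k\geq k_1$, induction gives $r_j\geq n_j^2$ for all $j>k$. This means that $\gamma_j\geq\beta_{j+1}$ for all $j>k$, and Theorem \ref{thm:converse}(2) yields $\theta(\delta)=0$. Consequently,
\[
r_k(\delta)\leq1/n_k\qquad\text{for all }k\geq k_1\text{ and all }\delta\in[\delta_c/2,\delta_c).
\]
Each $r_k$ is continuous in $\delta$, so these bounds also hold at $\delta_c$. By \eqref{eq:suff}, $\theta(\delta_c)>0$.
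\end{proof}

\subsection{Proofs of Section \ref{sec:hier}}

Whenever $\sum_kN^{-k}\ell_k<\infty$, the numbers $\ell_k^*$ are finite, and both $\ell_k$ and $\ell^*_k$ are $o(N^k)$. Moreover, since $(\ell_k)$ is non-decreasing,
\begin{equation}\label{eq:star}
N\ell^*_k=\ell^*_{k+1}+(N-1)\ell_{k+1},\qquad\ell^*_k-\ell_{k+1}\geq\frac{\ell_{k+2}-\ell_{k+1}}N\geq0 .
\end{equation}
We say that a weight $H$ of level $k$ is \emph{of type $(m,x)$}, with $m,x>0$, if for all $A\subset\Lambda_k$,
\[
\nabla H(A)\geq m\big(1-H(A)-x\big)\qquad\text{and}\qquad\LL_kH(A)\geq-xm\alpha_{k+1}|A| .
\]
For example, $h_k$ is of type $(1,\gamma_k/\alpha_{k+1})$. The next lemma is a finite-size criterion for survival.

\begin{lemma}\label{lem:finite}
Suppose that $\sum_kN^{-k}\ell_k<\infty$, and that for some $k$ there is a weight of level $k$ and type $(m,x)$ with
\begin{equation}\label{eq:small}
x\leq(32N)^{-3}\exp(\ell_{k+1}-\ell_k^*).
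\end{equation}
Then $\gamma_{j+1}\leq m\bar a\exp(-N^{j-k})$ for all $j\geq k$, and $\theta(\delta)>0$.
\end{lemma}

\begin{proof}
\emph{One step.} Let $H$ be a weight of level $j$ and type $(m,x)$, with $x\leq(32N)^{-3}$. Put $\varepsilon:=8Nx$ and $x':=(32Nx)^N$, and note that $x'\leq x$. We apply Lemma \ref{lem:product} with $\lambda=xm\alpha_{j+1}$, so that $\lambda/\varepsilon\leq m\alpha_{j+1}/8$. Each term of $\Sigma$ is at least $-1/(8N)$.

If $P>x'$, then some $p_i$ exceeds $4\varepsilon$. The corresponding term is at least $1/2$, so $\Sigma\geq3/8$. In this case
\[
\nabla H^+\geq\tfrac m4P\qquad\text{and}\qquad\LL_{j+1}H^+\geq0 .
\]
If $P\leq x'$, then $\Sigma\geq-1/8$ and $H^+\geq1/2$. In this case
\[
\nabla H^+\geq0\qquad\text{and}\qquad\LL_{j+1}H^+(A)\geq-\tfrac m4x'\alpha_{j+1}|A| .
\]
Since $\alpha_{j+1}\geq\alpha_{j+2}$, the weight $H^+$ is of type $(m/4,\,x'\alpha_{j+1}/\alpha_{j+2})$. Moreover, \eqref{eq:potential} gives
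\begin{equation}\label{eq:step}
\gamma_{j+1}\leq ms_{j+1}x'\leq m\bar ax .
\end{equation}

\emph{Iteration.} Let $x_k:=x$ and $x_{j+1}:=(32Nx_j)^N\alpha_{j+1}/\alpha_{j+2}$. Set
\[
L:=\log(32N),\qquad D_j:=\log(1/x_j)+\ell_{j+1}-\ell_j^* .
\]
By \eqref{eq:star}, we have $D_{j+1}=ND_j-NL$, and hence $D_{j+1}-2L\geq N(D_j-2L)$. Condition \eqref{eq:small} says that $D_k\geq3L$. So $D_j\geq(2+N^{j-k})L$ for all $j\geq k$, and
\[
x_j\leq e^{-D_j}\leq\min\big((32N)^{-3},\exp(-N^{j-k})\big).
\]
The step above can thus be applied at every level $j\geq k$, and \eqref{eq:step} gives the stated bound. Since $\ell_j=o(N^j)$, the series in \eqref{eq:ks} converges.
\end{proof}

We apply the lemma to $h_k$ and use the continuity of $\gamma_k$ in $\delta$. Provided that $\sum_kN^{-k}\ell_k<\infty$, we obtain
\begin{equation}\label{eq:open}
\gamma_k(\delta)<(32N)^{-3}e^{-\ell_k^*}\ \text{ for some }k\quad\Longrightarrow\quad\delta<\delta_c .
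\end{equation}
Since $\gamma_0=\delta$, this shows in particular that $\delta_c>0$.

\begin{proof}[Proof of Theorem \ref{thm:fast}]
The hypothesis implies Assumption \ref{ass:sep}. Set
\[
g_k:=\log(1/\gamma_k),\qquad b_k:=\log(1/\beta_k)=\ell_k-(2k-1)\log N,\qquad C:=N\log(6e),
\]
and $b^*_k:=(N-1)\sum_{i\geq1}N^{-i}b_{k+i}$. Note that $b_{k+1}-b_k\to\infty$. Fix $\delta_0>0$, and let $\delta\geq\delta_0$ be such that $\theta(\delta)>0$. For $k\geq k_0$, inequality \eqref{eq:decay} reads
\begin{equation}\label{eq:log}
g_{k+1}\leq b_{k+1}+C+N(g_k-b_{k+1})_+ .
\end{equation}
When $g_k>b_{k+1}$, this is the same as
\begin{equation}\label{eq:back}
g_k\geq\frac{g_{k+1}+(N-1)b_{k+1}-C}N .
\end{equation}

By Theorem \ref{thm:converse}(2), we have $g_k>b_{k+1}>0$ for all large $k$. Iterating \eqref{eq:back} from such a $k$ gives
\begin{equation}\label{eq:lower}
g_k\geq b_k^*-C .
\end{equation}
In particular $b^*_k$ is finite, which forces $\sum_kN^{-k}\ell_k<\infty$. As $\delta_0$ was arbitrary, this proves (1).

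Suppose from now on that the series converges. Then $\delta_c>0$ by \eqref{eq:open}, and we take $\delta_0=\delta_c/2$. So far \eqref{eq:lower} holds beyond a level that depends on $\delta$. We now remove this dependence.

Choose $k_1\geq k_0$ such that $b^*_{k+1}>b_{k+1}+2C$ for all $k\geq k_1$. This is possible because $b^*_{k+1}\geq b_{k+2}$ for large $k$. Let $k\geq k_1$, and assume that \eqref{eq:lower} holds at level $k+1$. Then $g_{k+1}>b_{k+1}+C$, so \eqref{eq:log} forces $g_k>b_{k+1}$. Since $Nb^*_k=b^*_{k+1}+(N-1)b_{k+1}$, inequality \eqref{eq:back} gives
\[
g_k\geq b^*_k-2C/N\geq b_k^*-C .
\]
By downward induction, \eqref{eq:lower} holds for all $k\geq k_1$ and all $\delta\in[\delta_c/2,\delta_c)$. By continuity it also holds at $\delta_c$.

Since $b^*_k\geq\ell^*_k-(2k+3)\log N$, this is the upper bound in \eqref{eq:critical}. The lower bound follows from \eqref{eq:open}. Finally, by \eqref{eq:star},
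\[
\frac{\gamma_k(\delta_c)}{\alpha_{k+1}}\leq(6e)^NN^{2k+3}\exp\Big(-\frac{\ell_{k+2}-\ell_{k+1}}N\Big)\qquad(k\geq k_1).
\]
The right-hand side is summable by hypothesis, so $\theta(\delta_c)>0$ by \eqref{eq:ks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
The increments $\ell_{k+1}-\ell_k$ are bounded. Hence $\sum_kN^{-k}\ell_k<\infty$ and $\delta_c>0$. The differences $\ell^*_k-\ell_{k+1}$ are bounded too, so we can fix $x>0$ that satisfies \eqref{eq:small} for every $k$.

Let $\delta$ be such that $\theta:=\theta(\delta)>0$. We will construct, for large $k$, a weight of level $k$ and type $(m_k,x)$, where $m_k:=\theta n_k/2$. Lemma \ref{lem:finite} and the bound $\ell_j^*=o(N^j)$ then show that the hypothesis of \eqref{eq:open} holds at some level. Thus $\delta<\delta_c$, which proves the theorem.

\emph{Construction of the weight.} We use a ghost field, as in \cite{AB}. On the time line of each site, add an independent Poisson process of ghost points of rate $\kappa_k:=xm_k\alpha_{k+1}$. Let $B_k$ be the set of $y\in\Lambda_k$ such that the space-time cluster of $\eta^{k,\{y\}}$ contains a ghost point. The associated weight is
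\[
H(A)=1-\EE\Big[\exp\Big(-\kappa_k\int_0^\infty|\eta^{k,A}_t|\,\mathrm dt\Big)\Big].
\]
By the Markov property,
\[
\LL_kH(A)=-\kappa_k|A|\big(1-H(A)\big)\geq-\kappa_k|A| .
\]
In view of \eqref{eq:gradient}, it remains to prove that $\PP(|B_k|<m_k)\to0$. To do so, we compare $B_k$ with the set $S$ of sites $y$ for which $\eta^{\{y\}}$ survives.

\emph{The set $S$ has density $\theta$.} Let $\mathcal F_k$ be generated by the recovery marks in $\Lambda_k$ and by the $j$-arrows in $\Lambda_k$ with $j\leq k$. These $\sigma$-fields increase and generate the whole graphical construction. So $\{o\in S\}$ can be approximated arbitrarily well by an event in some $\mathcal F_j$. The translates of such an event by sites in different $j$-blocks are independent. Their average over $\Lambda_k$ therefore has variance at most $n_j/n_k$. It follows that
\begin{equation}\label{eq:lln}
|S\cap\Lambda_k|/n_k\to\theta\qquad\text{in probability}.
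\end{equation}

\emph{Most of $S\cap\Lambda_k$ lies in $B_k$.} Let $Z_k:=\int_0^\infty|\eta^{k,\{o\}}_t|\,\mathrm dt$ and $\bar s_k:=\sum_{j>k}s_j$. The variable $Z_k$ is finite and $\mathcal F_k$-measurable. If no $j$-arrow with $j>k$ starts from the cluster of $\eta^{k,\{o\}}$, then $\eta^{\{o\}}$ dies out. Hence
\[
\PP(o\notin S\mid\mathcal F_k)\geq e^{-\bar s_kZ_k}.
\]
By L\'evy's zero-one law, $\bar s_kZ_k\to\infty$ almost surely on $\{o\in S\}$. Since $\limsup_k s_{k+1}/s_k<1$, the ratio $\bar s_k/s_{k+1}$ is bounded. As $\kappa_k=x\theta s_{k+1}/(2N)$, we also have $\kappa_kZ_k\to\infty$ on $\{o\in S\}$. By invariance and dominated convergence,
\[
\frac1{n_k}\EE\big|(S\cap\Lambda_k)\setminus B_k\big|=\EE\big[\one_{\{o\in S\}}e^{-\kappa_kZ_k}\big]\to0 .
\]
Together with \eqref{eq:lln}, this gives $\PP(|B_k|<\theta n_k/2)\to0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:collapse}}\label{app:collapse}

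We drop the index $k$, and write $\eta_t$ for the process of level $k$ started from $\Lambda_k$. Let $K:=\bar a-\log(1-e^{-\delta_0})$. During $[0,1]$, each site has a recovery mark and no outgoing arrow with probability at least $e^{-K}$, independently of the other sites. So \eqref{eq:gammabounds} gives
\begin{equation}\label{eq:apriori}
\gamma\geq q(1)\geq e^{-Kn}.
\end{equation}

The main step is to prove that, for $k$ large,
\begin{equation}\label{eq:mainstep}
t\geq n^3/\alpha\ \text{ and }\ \gamma t\leq1\quad\Longrightarrow\quad q(t)\geq\gamma t/6 .
\end{equation}
Let $Y:=1-h$. Then $Y(\Lambda_k)=0$, $Y(\emptyset)=1$ and $0\leq\LL Y=\gamma h\leq\gamma$. Moreover,
\begin{equation}\label{eq:Y}
q(s)+\EE\big[Y(\eta_s)\one_{\{\eta_s\neq\emptyset\}}\big]=\EE[Y(\eta_s)]=1-e^{-\gamma s}.
\end{equation}
We bound the second term on the left by an entropy estimate. Put $\varepsilon:=\gamma t/12$ and $\Phi(u):=(u+\varepsilon)\log(u+\varepsilon)$ for $u\in[0,1]$.

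Let $A\neq\emptyset$, and set $d_z:=Y(A)-Y(A\cup\{z\})\geq0$. Each site $z\notin A$ is added to $A$ at rate at least $\alpha$. By \eqref{eq:gradient}, $\sum_zd_z\geq Y(A)$, and so $\sum_zd_z^2\geq Y(A)^2/n$. The function $\Phi$ is convex, with $\Phi'\geq\log\varepsilon$, and $\Phi''\geq1/(Y(A)+\varepsilon)$ on $[0,Y(A)]$. Therefore
\[
\LL[\Phi(Y)](A)\geq\Phi'(Y(A))\,\LL Y(A)+\alpha\sum_z\frac{d_z^2}{2(Y(A)+\varepsilon)}\geq\gamma\log\varepsilon+\frac\alpha{2n}\big(Y(A)-\varepsilon\big).
\]
Since $\emptyset$ is absorbing, we obtain for every $A$
\begin{equation}\label{eq:entropy}
\LL[\Phi(Y)](A)\geq\gamma\log\varepsilon+\frac\alpha{2n}\big(Y(A)\one_{\{A\neq\emptyset\}}-\varepsilon\big).
\end{equation}

By convexity, $\Phi(u)-\Phi(0)\leq u(\Phi(1)-\Phi(0))\leq2u$ on $[0,1]$. Hence $\EE[\Phi(Y(\eta_t))]-\Phi(0)\leq2\gamma t$ by \eqref{eq:Y}. Dynkin's formula and \eqref{eq:entropy} now give
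\[
\frac1t\int_0^t\EE\big[Y(\eta_s)\one_{\{\eta_s\neq\emptyset\}}\big]\mathrm ds\leq\varepsilon+\frac{2n\gamma}\alpha\Big(2+\log\frac1\varepsilon\Big).
\]
For large $k$ we have $t\geq1$, so that $\log(1/\varepsilon)\leq\log12+Kn$ by \eqref{eq:apriori}. Choose $k_0$ so that, in addition, $24(2+\log12+Kn)\leq n^2$ for $k\geq k_0$. As $t\geq n^3/\alpha$, the right-hand side above is then at most $\gamma t/6$.

Now average \eqref{eq:Y} over $s\in[0,t]$. Since $q$ is non-decreasing and $\gamma t\leq1$,
\[
q(t)\geq\frac1t\int_0^t(1-e^{-\gamma s})\,\mathrm ds-\frac{\gamma t}6\geq\frac{\gamma t}3-\frac{\gamma t}6 .
\]
This proves \eqref{eq:mainstep}.

Finally, let $t\geq n^4/\alpha$. If $\gamma t\leq1$, the lemma follows from \eqref{eq:mainstep}. If $1<\gamma t\leq n$, then $1/\gamma\geq n^3/\alpha$, and \eqref{eq:mainstep} gives $q(t)\geq q(1/\gamma)\geq1/6$. If $\gamma t>n$, then $q(t)\geq1-ne^{-n}\geq1/2$ by \eqref{eq:tail}. \qed

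\section{Proof of Lemma \ref{lem:product}}\label{app:product}

The function $H^+$ is affine in each $H(A_i)$, with slope $(1-\varepsilon)P/p_i$. Adding or removing one site changes only one of the $A_i$. Since $(1-\varepsilon)(1-H(A_i))=p_i-\varepsilon$,
\[
\nabla H^+(A)=(1-\varepsilon)\sum_i\frac P{p_i}\nabla H(A_i)\geq m\sum_i\frac P{p_i}(p_i-\varepsilon-x)=mP\,\Sigma .
\]
Under $\LL_k$ the $k$-blocks evolve independently. Using $p_i\geq\varepsilon$, we get
\[
\LL_kH^+(A)=(1-\varepsilon)\sum_i\frac P{p_i}\LL_kH(A_i)\geq-\frac\lambda\varepsilon P\sum_i|A_i|=-\frac\lambda\varepsilon P|A| .
\]
The bound on $\LL_{k+1}H^+$ follows from these two estimates and \eqref{eq:split}. \qed

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and D. J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem{AN} M. Aizenman and C. M. Newman. Discontinuity of the percolation density in one dimensional $1/|x-y|^2$ percolation models. \emph{Comm. Math. Phys.} 107 (1986), 611--647.

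\bibitem{AS} S. R. Athreya and J. M. Swart. Survival of contact processes on the hierarchical group. \emph{Probab. Theory Related Fields} 147 (2010), 529--563.

\bibitem{Ban} V. Bansaye. Spine for interacting populations and sampling. \emph{Bernoulli} 30 (2024).

\bibitem{Ber} N. Berger. Transience, recurrence and critical behavior for long-range percolation. \emph{Comm. Math. Phys.} 226 (2002), 531--558.

\bibitem{BGr} C. Bezuidenhout and L. Gray. Critical attractive spin systems. \emph{Ann. Probab.} 22 (1994), 1160--1194.

\bibitem{BG} C. Bezuidenhout and G. Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990), 1462--1482.

\bibitem{CS} C. Campailla and J. M. Swart. Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems. arXiv:2611.11441 (2026).

\bibitem{CCD} J. T. Chayes, L. Chayes and R. Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields} 77 (1988), 307--324.

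\bibitem{HL} R. Holley and T. M. Liggett. The survival of contact processes. \emph{Ann. Probab.} 6 (1978), 198--206.

\bibitem{KMT} V. Koval, R. Meester and P. Trapman. Long-range percolation on the hierarchical lattice. \emph{Electron. J. Probab.} 17 (2012), no. 57.

\bibitem{Lig} T. M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{Med} C. Medous. Spinal constructions for continuous type-space branching processes with interactions. arXiv:2309.15449 (2023).

\bibitem{MSZ} G. J. Morrow, R. B. Schinazi and Y. Zhang. The critical contact process on a homogeneous tree. \emph{J. Appl. Probab.} 31 (1994), 250--255.

\bibitem{Pem} R. Pemantle. The contact process on trees. \emph{Ann. Probab.} 20 (1992), 2089--2116.

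\bibitem{SS} A. Sturm and J. M. Swart. Subcritical contact processes seen from a typical infected site. \emph{Electron. J. Probab.} 19 (2014), no. 53.

\bibitem{Swa} J. M. Swart. The contact process seen from a typical infected site. \emph{J. Theoret. Probab.} 22 (2009), 711--740.

\end{thebibliography}

\end{document}
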